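# Matrix Element Mass Measurement with an Unknown Background: Guaranteed Coverage and Optimal Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an earlier study of a heavy quark, the matrix element method outperformed a cut-based analysis but failed at a signal fraction of 0.2. We construct a matrix element confidence set that has no such threshold and needs no background matrix element or simulation. Its coverage, averaged over the mass range, holds for every sample size and every configuration of background events. We also prove a finite-sample bound on its mean length. For a narrow, discoverable signal on a sparse or smooth background, it matches the best analysis that knows the background exactly, up to a vanishing shift of the confidence level. In particular, at relative resolution $\sigma\to0$, three signal events among $\sigma^{-\theta}$ background events give the precision of a pure signal sample for every $\theta<2/3$. In general no method can raise this exponent.

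## 1 Introduction

The mass of a newly observed particle must be found from a few events, which are often outnumbered by background. The Matrix Element Method (MEM) [1–3] is well suited to this task. Akyazi, Unel and Yilmaz [4] compared it with a cut-based analysis for a fourth family quark in the presence of $t\bar t$ background. With 15 events, their MEM errors were about ten times smaller when the signal fraction exceeded 0.2. With 3 signal and 12 background events, the fit returned about 167 GeV for all three input masses.

The usual remedy is a background term in the likelihood [2], and the quoted error then relies on that term being right. Discrete profiling [5] and generative sideband models [6,7] relax this requirement, but still model the background and use asymptotic intervals. Compensators [8] concern signal detection, and tempering [9] widens intervals when a fit is poor. Conformal calibration [10] needs a background sample that is exchangeable with the data, possibly after reweighting. The methods of Yellin [11] and Aalbers [12] allow an arbitrary background, but in that case give only upper limits on a rate.

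In this paper the method is first described briefly. We then find the limits that apply to every analysis, and construct a MEM confidence set that approaches them. Theorem 1 gives its coverage for an arbitrary background, and Theorem 2 bounds its length. We know of no earlier mass measurement with both guarantees.

Several ingredients are old. We use the Neyman construction [13] with a restricted search over a nuisance parameter [14], which here is the list of background events itself. Calibration with artificial signals is familiar from photometry [15]. Averaging over a message unknown to an adversary comes from coding theory [16]. Finite-sample validity is paired with asymptotic efficiency in conformal prediction [17].

### 1.1 Matrix Element Method

The weight of a measured event $x$ under the mass hypothesis $\mu$ is

$$P(x|\mu)\propto\int d\phi(z)\,dw_1dw_2\,f_1(w_1)f_2(w_2)\,|M_\mu(z)|^2\,W(x,z).\tag{1.1}$$

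Here $M_\mu$ is the matrix element, $f_{1,2}$ are parton densities and $W$ is the transfer function. The weight is normalized to one over accepted events.

We rescale the mass range to $[0,1]$ and take the true mass $m$ uniform on it. The *signal* $\xi$ is a finite set of events. Given $m$, its size has a known distribution $q_m$, and its events are independent with density $P(\cdot|m)$. The *background* $G$ is a finite set of events independent of $(m,\xi)$. We observe $D=G\cup\xi$.

For a set of events $H$ and a positive function $g$, let

$$L(\mu;H,g)=\sum_{A\subset H}|A|!\,q_\mu(|A|)\prod_{x\in A}\frac{P(x|\mu)}{g(x)}.\tag{1.2}$$

This increases with $H$ and decreases with $g$. For a Poisson signal of mean $S$, it is the familiar $e^{-S}\prod_{x\in H}(1+SP(x|\mu)/g(x))$.

Suppose that $G$ is a Poisson process with intensity $g$. The multivariate Mecke formula [18] gives, for any region $X$ and any $\varphi\ge0$,

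$$E[\varphi(G\cup\xi);\ \xi\subset X\mid m=\mu]=E[\varphi(G)\,L(\mu;G\cap X,g)].\tag{1.3}$$

Thus $L$ is the likelihood ratio against background alone. All intensities below have finite integral.

#### 1.1.1 Transfer Functions

We assume no particular form for $W$. The resolution enters through one number. Divide $[0,1]$ into equal intervals $I_1,\dots,I_J$, and let $j(\mu)$ be the index of the interval containing $\mu$. Divide the event space into regions $X_1,\dots,X_J$, for example bins of reconstructed mass. Call a signal *contained* if $\xi\subset X_{j(m)}$, and put

$$\varepsilon=\Pr(\xi\text{ is not contained}).$$

This probability is determined by the signal model alone.

## 2 Analysis

Write $|C|$ for the length of a set of masses. We call $C(D)$ *background-proof at level* $\gamma\in(0,1)$ if

$$\Pr\big(m\in C(G\cup\xi)\big)\ge\gamma\qquad\text{for every fixed finite }G.\tag{2.1}$$

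The probability is over $(m,\xi)$. The same bound then holds for every random background independent of the signal, however badly it is modelled.

The average over $m$ cannot be dropped, because an unknown background can imitate a signal [11,12].

**Proposition 1.** *Let the signal be Poisson with intensity $s_m$. Suppose that $C$ has coverage at least $\gamma$ for every fixed $G$ and every fixed mass. If the actual background is Poisson with intensity $b\ge s_\mu$ for all $\mu$, then $E|C|\ge\gamma$.*

*Proof.* Given $m$, the data have the same law as a signal of mass $\mu$ on an independent Poisson background of intensity $b+s_m-s_\mu$. Hence $\Pr(\mu\in C)\ge\gamma$ for every $\mu$. Integrate over $\mu$. ∎

### 2.1 Cut-Based Analysis

Rather than choose particular cuts, we compare with all analyses at once. Let $G$ be Poisson with intensity $b>0$. Define $V(s)$ as the least mean length of a set with $\Pr(m\in C)\ge s$, when $b$ is known exactly. This bounds from below every cut-based, multivariate or matrix element analysis.

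Throughout, pairs (score, mass) are ordered lexicographically by $\succ$. Since $m$ is continuous, this removes ties. The next lemma is the classical shortest-set argument, in the spirit of Pratt [19].

**Lemma 1.** *Let $p$ be the posterior density of the mass, and let $u$ be the quantile function of $U=1/p(m)$. For $0<s<1$,*
$$V(s)=\int_0^su(s')\,ds',$$
*and a set with coverage exactly $s$ attains this value.*

*Proof.* Any set with coverage at least $s$ satisfies $E|C|\ge E[U;\,m\in C]\ge\int_0^su$. Equality holds for $C=\{\mu:(p(\mu),\mu)\succeq(t,\mu_0)\}$, with $t>0$ and $\mu_0$ chosen to give coverage $s$. ∎

We use two variants. The function $V_0$ is the least length when the pure signal $\xi$ is observed. The function $V_*$ is the least length when the analyst is given $D$, is told $j(m)$, and is told whether $\xi$ is contained. Both are at most $V$, and Lemma 1 applies to both.

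With few signal events, accidental clusters of background set a limit. This is the coincidence threshold familiar from scan statistics [20].

**Proposition 2.** *Let there be exactly $S\ge2$ signal events, each a number $y\in[0,1]$. Assume $P(y|\mu)\le c_0/\sigma$ and $\int P(y|\mu)\,d\mu\le c_0$ for a constant $c_0$. Let $b$ equal a constant $B$. If $\sigma\to0$ and $B\sigma^{1-1/S}\to\infty$, then $V(\gamma)/\sigma\to\infty$.*

*Proof.* Write $L_\mu(H)=L(\mu;H,B)$ and $\Lambda(H)=\int L_\mu(H)\,d\mu$. Counting the events shared by two $S$-tuples gives

$$E[L_\mu(G)L_{\mu'}(G)]=\sum_{i=0}^S\binom Si^2i!\,\Big(\frac1B\int P(y|\mu)P(y|\mu')\,dy\Big)^i .$$

The integral over $y$ is at most $c_0/\sigma$, and its integral over $\mu,\mu'$ is at most $c_0$. So $\Lambda(G)$ has mean one and variance $O(\sum_{i=1}^S\sigma^{1-i}B^{-i})\to0$. In particular $\Lambda(D)\ge\Lambda(G)\ge1/2$ with probability tending to one.

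By (1.3) and the same formula, $R:=E\,L_m(D)=O(1+(B\sigma)^{-S})$. Since $U=\Lambda(D)/L_m(D)$, Markov's inequality gives $\Pr(U\le\gamma/(8R))\le\gamma/4+o(1)$. Lemma 1 then gives $V(\gamma)\ge\gamma^2/(16R)$ for small $\sigma$. Finally, $R\sigma\to0$. ∎

### 2.2 Matrix Element Method Analysis

#### 2.2.1 Construction and coverage

Let $T(\mu;D)$ be a score that is large for plausible masses. Fix an integer $n\ge1$, and call a set of events *admissible* if it meets at most $n$ regions. For a set of events $H$, draw an independent signal $(m',\xi')$ and define

$$F_H(t,\mu)=\Pr\Big(\xi'\text{ admissible},\ \big(T(m';H\cup\xi'),m'\big)\succ(t,\mu)\Big).\tag{2.2}$$

This is an integral over the signal model only. To test a mass, we remove a candidate signal from the data and inject a simulated one into what remains:

$$C(D)=\big\{\mu:\ F_{D\setminus A}\big(T(\mu;D),\mu\big)\le\gamma\ \text{ for some admissible }A\subset D\big\}.\tag{2.3}$$

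**Theorem 1.** *If $\Pr(\xi\text{ admissible})\ge\gamma$, then $C$ is background-proof at level $\gamma$, for any measurable score.*

*Proof.* Fix $G$. Put $Y=(T(m;G\cup\xi),m)$ and $\pi=\Pr(\xi\text{ admissible})$. For an integer $i\ge0$, the quantity $E[F_G(Y)^i;\ \xi\text{ admissible}]$ is the probability that $i+1$ independent signals are all admissible and the first has the lowest $Y$. There are no ties, so it equals $\pi^{i+1}/(i+1)$.

These are the moments of Lebesgue measure on $[0,\pi]$. The event that $\xi$ is admissible and $F_G(Y)\le\gamma$ therefore has probability $\gamma$. On this event, the choice $A=\xi$ shows that $m\in C(D)$. ∎

The hypothesis always holds for large enough $n$. With exactly $S$ signal events, $n=S$ suffices. The theorem needs a correct signal generator in (2.2), but the weights inside $T$ may be approximate. It applies in particular to 3 signal events and any 12 background events.

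#### 2.2.2 Score and length

Fix an integer $h\ge0$. Let $\hat b_j(\cdot\,;D)$ be a positive function on $X_j$, computed only from events in the sidebands $X_i$ with $0<|i-j|\le h$. We require that it never decrease when events are added. For $h=0$ it is a fixed function. Define

$$Z_j(D,g)=\int_{I_j}L(\mu;D\cap X_j,g)\,d\mu,\qquad T(\mu;D)=\frac{L(\mu;D\cap X_j,\hat b_j)}{1+Z_j(D,\hat b_j)}\quad(\mu\in I_j),\tag{2.4}$$

with $T=0$ if the integral diverges. Near a significant peak, $T$ is close to the posterior density. Elsewhere the added 1 suppresses it.

An admissible set of events affects $T$ on at most a fraction

$$\omega=n(2h+1)/J$$

of the mass range. Hence $F_{D\setminus A}\ge F_D-\omega$ for admissible $A$, and

$$C(D)\subset C^+(D):=\big\{\mu:\ F_D\big(T(\mu;D),\mu\big)\le\gamma+\omega\big\}.\tag{2.5}$$

So $C^+$ is also background-proof. It requires no search over subsets, only a quantile of the scores of signals injected into the observed data.

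To bound the length, let $G$ be Poisson with unknown intensity $b>0$. Choose any intensity $b^+\ge b$, which is used only in the analysis. Define three numbers:

- The error of the background estimate is measured by $\tau$, where $\tau^2=J^{-1}\int(\sqrt{b^+}-\sqrt b)^2\,dx$.
- The difficulty of discovery is $\beta$. It is the least sum of the two error probabilities in a test of background alone against background plus signal, when the intensity is known to be $b^+$.
- The probability of exceptional samples is $\kappa=\Pr(\xi\text{ inadmissible})+\Pr\big(b\le\hat b_j(\cdot\,;G)\le b^+\text{ fails for some }j\big)$.

**Theorem 2.** *For $a>0$, put*
$$\delta=2\omega+a+(2n+4)\varepsilon+20\tau+12\beta,\qquad \rho=\kappa+e^{-2a^2J/(2h+1)}.$$
*If $\gamma+\delta<1$, then*
$$V(\gamma)\le E|C|\le E|C^+|\le V_*(\gamma+\delta)+\rho\le V(\gamma+\delta)+\rho.\tag{2.6}$$

The signal fraction does not appear in this bound. We first relate discovery to the score.

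**Lemma 2.** *Let $G$ be Poisson with intensity $g$, where $g$ is $b$ or $b^+$, and put $Z_j=Z_j(G,g)$. Then $\sum_jE[Z_j/(1+Z_j)]\le2\beta$.*

*Proof.* The $Z_j$ are independent, and their sum $Z$ has mean at most one by (1.3). Jensen's inequality, conditional on $Z_j$, gives

$$E\frac{Z_j}{1+Z}\ge E\frac{Z_j}{2+Z_j}\ge\frac12E\frac{Z_j}{1+Z_j}.$$

The sum in the lemma is thus at most $2E\min(1,Z)\le2E\min(1,\Lambda)$, where $\Lambda=\int L(\mu;G,g)\,d\mu\ge Z$.

By the Neyman–Pearson lemma, $E\min(1,\Lambda)$ is the least sum of error probabilities at intensity $g$. For $g=b^+$ this is $\beta$. For $g=b$ it is no larger, since the analyst can add independent events of intensity $b^+-b$. ∎

*Proof of Theorem 2.* We have $\Pr(\xi\text{ admissible})\ge1-\varepsilon>\gamma$, so the first inequality follows from Theorem 1. Only the bound on $E|C^+|$ by $V_*$ remains.

**Step 1: the score is close to a posterior.** Let $D_*$ be the enlarged observation that defines $V_*$, and let $p_*$ be its posterior density. Put

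$$g_j=\min\big(\max(\hat b_j(\cdot\,;G),b),\,b^+\big).$$

This depends only on the background in the sidebands of $X_j$. If $\xi$ is contained and $j=j(m)$, define for $\mu\in I_j$

$$f(\mu)=\frac{L(\mu;D\cap X_j,g_j)}{1+Z_j(D,g_j)},\qquad \tilde p(\mu)=\frac{L(\mu;D\cap X_j,g_j)}{Z_j(D,g_j)}.$$

Set $f=0$ outside $I_j$, and $f\equiv0$ if $\xi$ is not contained. For a contained signal, $D$ and $G$ agree outside $X_j$, so $f$ is a function of $D_*$. We claim that

$$E\int|f-p_*|\,d\mu\le\Delta:=\varepsilon+5\tau+2\beta.\tag{2.7}$$

Signals that are not contained contribute $\varepsilon$. For the others,

$$\int|f-p_*|\le\int|\tilde p-p_*|+\frac1{1+Z_j(D,b^+)}.\tag{2.8}$$

Poisson processes with intensities $g$ and $g'$ have Hellinger affinity $\exp(-\frac12\int(\sqrt g-\sqrt{g'})^2)$. Their total variation distance is therefore at most $(\int(\sqrt g-\sqrt{g'})^2)^{1/2}$. Put $\tau_j^2=\int_{X_j}(\sqrt{b^+}-\sqrt b)^2$. The average of $\tau_j$ over $j$ is at most $\tau$.

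Condition on $j(m)=j$ and on the background outside $X_j$. Let $Q$ be the law of $(m,D\cap X_j)$, restricted to contained signals. Let $\tilde Q$ be the same measure with $b$ replaced by $g_j$ on $X_j$. Then $\|Q-\tilde Q\|_1\le2\tau_j$. By (1.3), the conditional densities of $m$ under $Q$ and $\tilde Q$ are $p_*$ and $\tilde p$.

By the triangle inequality, the $Q$-integral of $\int|\tilde p-p_*|$ is at most the $L^1$ distance between the joint measures plus that between their data marginals. This is at most $4\tau_j$. So the first term of (2.8) contributes at most $4\tau$.

In the second term, changing the background intensity on $X_j$ to $b^+$ costs at most $\tau$ on average. After this change, (1.3) turns its expectation into the sum in Lemma 2, which is at most $2\beta$. This proves (2.7).

**Step 2: a deterministic threshold.** Put $s=\gamma+2\omega+a$. Choose $t\ge0$ and $\mu_0$ so that the set

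$$K=\{\mu:(f(\mu),\mu)\succeq(t,\mu_0)\}$$

has $\Pr(m\in K)=s$. Wherever $p_*\ge2t$ and $f\le t$, we have $p_*\le2|f-p_*|$. Hence

$$\Pr\big(p_*(m)\ge2t\big)\le\Pr\big(f(m)>t\big)+2\Delta\le s+2\Delta<1.$$

It follows that $t>0$, and that the quantile function of $1/p_*(m)$ is at least $1/(2t)$ above $s+2\Delta$. By Lemma 1,

$$V_*(s)+e/t\le V_*(s+2\Delta+2e)\tag{2.9}$$

for every $e\ge0$ that keeps the last argument below one.

Let $K_*$ attain $V_*(s)$ with coverage exactly $s$. The product $(1_K-1_{K_*})(f-t)$ is nonnegative, so

$$t\,E(|K|-|K_*|)\le E\int(1_K-1_{K_*})f\le E\int(1_K-1_{K_*})p_*+\Delta=\Delta.$$

Thus

$$E|K|\le V_*(s)+\Delta/t.\tag{2.10}$$

**Step 3: the injections reproduce this threshold.** Let $\Phi(G)=\Pr(m\in K\mid G)$, which has mean $s$. It is the average of the $J$ variables $\Pr(m\in K\mid G,\,j(m)=j)$. The $j$th of these lies in $[0,1]$ and depends only on the regions within index distance $h$ of $X_j$.

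Variables whose indices agree modulo $2h+1$ are independent. Hölder's inequality over these classes and Hoeffding's lemma [21] give $Ee^{-\lambda J(\Phi-s)}\le e^{\lambda^2(2h+1)J/8}$. Therefore

$$\Pr(\Phi\le s-a)\le e^{-2a^2J/(2h+1)}.$$

Let $\Omega$ be the event that $\Phi>s-a$, that $\xi$ is admissible, and that $\hat b_j(\cdot\,;G)=g_j$ for all $j$. Then $\Pr(\Omega^c)\le\rho$.

On $\Omega$, the true signal affects scores on at most a fraction $\omega$ of the mass range. Outside that part, a contained signal injected into $D$ receives the same score as if it were injected into $G$. That score is its own value of $f(m')$. Since $t>0$, only contained signals count towards $\Phi$, and they are admissible.

Consequently, if $(T(\mu;D),\mu)\prec(t,\mu_0)$, then

$$F_D\big(T(\mu;D),\mu\big)\ge\Phi-\omega>\gamma+\omega.$$

So on $\Omega$, every $\mu\in C^+$ satisfies $(T(\mu;D),\mu)\succeq(t,\mu_0)$.

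**Step 4: the total length.** We work on $\Omega$. Step 3 gives $|C^+\cap I_j|\le t^{-1}\int_{I_j}T$. There are three contributions.

1. If $\xi$ is contained, then $T=f$ on $I_{j(m)}$. The part of $C^+$ in this interval lies in $K$.
2. If $\xi$ is not contained, it meets at most $n$ regions. Since $\int_{I_j}T\le1$, their intervals contribute at most $n/t$.
3. For a region not met by $\xi$, we have $\hat b_j(\cdot\,;D)\ge\hat b_j(\cdot\,;G)\ge b$. Hence $\int_{I_j}T\le Z_j(G,b)/(1+Z_j(G,b))$.

Outside $\Omega$ we use $|C^+|\le1$. Lemma 2 and (2.10) now give

$$E|C^+|\le V_*(s)+\frac{\Delta+n\varepsilon+2\beta}{t}+\rho .$$

Apply (2.9) with $e=\Delta+n\varepsilon+2\beta$. The resulting level is $s+4\Delta+2n\varepsilon+4\beta=\gamma+\delta$. ∎

#### 2.2.3 Small signal fractions

We now show that the error terms vanish in two broad regimes. Let events be points of $[0,1]^{k+1}$, with $k$ fixed. The first coordinate $y$ is a reconstructed mass, and the others are further kinematic variables. Assume

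$$\Pr(|y-m|\ge w\mid m)\le\sigma/w\qquad\text{for all }w>0.\tag{2.11}$$

This allows Breit–Wigner and double Gaussian tails. Let $\sigma\to0$ and put $\ell=\ln(1/\sigma)$. We write $O(\sigma^\infty)$ for a term smaller than every power of $\sigma$.

**Corollary.** *In each case below, the score can be chosen without knowing $b$, and $C^+$ is background-proof for small $\sigma$.*

*(a) Let there be exactly $S\ge2$ signal events, with $S$ fixed. Let $b$ be any positive intensity with $b\le\sigma^{-\theta}$, where $0<\theta<1-1/S$ is given. Then*
$$E|C^+|\le V_0(\gamma+o(1))+O(\sigma^\infty).$$

*(b) Put $c=1/(4k+8)$. Let the signal be Poisson with mean $S\le\sigma^{-c}$. Let $b$ be $B$ times a fixed probability density with Lipschitz logarithm, where $B\le\sigma^{-1-c}$. Assume one of the following:*

- *(i) $S/(\ell+\sqrt{B\sigma\ell})\to\infty$.*
- *(ii) $B\ge1/\sigma$, and for some fixed $\eta_0>0$ an analyst who knows $b$ can discover a signal of mean $S/(1+\eta_0)$ with vanishing error probabilities.*

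*Then*
$$V(\gamma)\le E|C^+|\le V(\gamma+o(1))+O(\sigma^\infty).$$

*Proof.* Take $X_j=\{y\in I_j\}$. Integrating (2.11) over the distance from $m$ to the nearest end of its interval gives $\varepsilon=O(SJ\sigma\ell)$ for the choices of $J$ below.

*(a)* Fix $\theta'\in(\theta,1)$. Take $J=\lceil\sigma^{-\theta'}\rceil$, $h=0$, $n=S$, $a=J^{-1/4}$ and $\hat b_j=b^+=\sigma^{-\theta}$. Then $\kappa=0$ and $\rho=O(\sigma^\infty)$. Also $\omega$, $\varepsilon$ and $\tau^2\le\sigma^{-\theta}/J$ tend to zero.

To bound $\beta$, choose $\chi>0$ with $(S-1)(1-\chi)>S\theta$. Claim a discovery if $S$ events lie in a $y$-interval of length $w=\sigma^{1-\chi}$. The false alarm probability is $O(\sigma^{-S\theta}w^{S-1})\to0$. The probability of missing the signal is at most $2S\sigma/w\to0$. So $\delta\to0$.

It remains to compare $V_*$ with $V_0$. An analyst who is told that $\xi$ is contained, and who finds exactly $S$ events in $X_{j(m)}$, has recovered $\xi$. This happens with probability at least $1-\varepsilon-\sigma^{-\theta}/J$. Using the best pure-signal set in that case, and the empty set otherwise, gives $V_*(s)\le V_0(s+\varepsilon+\sigma^{-\theta}/J)$. Theorem 2 completes this case.

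*(b)* Put $\zeta=1/(k+2)=4c$, and take

$$J=\lceil\sigma^{-1+2c}\rceil,\quad h=\lceil J^{1-\zeta}\rceil,\quad n=\lceil\ell\rceil+3,\quad a=J^{-\zeta/4},\quad\eta=\ell J^{-\zeta}.$$

Then $\omega\to0$ and $n\varepsilon=O(\sigma^c\ell^2)\to0$. The exponential term in $\rho$ is $O(\sigma^\infty)$. An inadmissible signal has at least $n-2$ events with $|y-m|\ge1/J$. This has probability at most $(S\sigma J)^{n-2}=O(\sigma^\infty)$.

Split each region into cells, using cubes of side $1/\lceil J^\zeta\rceil$ in the other $k$ coordinates. For each cell, take the corresponding cells in $h$ of its sideband regions. Let $v$ be their total volume, so that $1/v=O(J^{1-\zeta})$. Let $N$ be their event count, and define on the cell

$$\hat b_j=(1+\eta)(\sqrt N+\ell)^2/v.$$

For small $\sigma$, the intensity $b$ varies by a factor of at most $1+\eta$ over a cell and its sidebands.

For a Poisson variable $N$ of mean $\nu$, each of the events $\pm(\sqrt N-\sqrt\nu)\ge z$, with $z\ge0$, has probability at most $e^{-z^2}$. This follows from the Chernoff bound and the inequality $r\ln(r/\nu)-r+\nu\ge(\sqrt r-\sqrt\nu)^2$.

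Take $z=\ell$ and sum over the polynomially many cells. Except with probability $O(\sigma^\infty)$, we have $b\le\hat b_j(\cdot\,;G)\le b^+$ for all $j$, where

$$\sqrt{b^+}=(1+\eta)\sqrt b+3\ell/\sqrt v.$$

Thus $\rho=O(\sigma^\infty)$. Since $(1-2c)(1+\zeta)\ge1+c$, we have $B\le J^{1+\zeta}$, and so

$$\tau^2\le(2\eta^2B+18\ell^2/v)/J=O(\ell^2J^{-\zeta})\to0.$$

We finally show that $\beta\to0$. Note that $\ell^2/v=o(1/\sigma)$.

Under (i), count events in $y$-windows of width $5\sigma$, placed at steps of $\sigma$. Under $b^+$, each window has mean count $\nu=O(B\sigma+1)$. Claim a discovery if some count satisfies $\sqrt N\ge\sqrt\nu+\sqrt{2\ell}$. The false alarm probability is $O(\sigma)$. By (2.11), some window holds at least half the expected signal. Condition (i) gives $(\sqrt{\nu+S/2}-\sqrt\nu)/\sqrt\ell\to\infty$, so the power tends to one.

Under (ii), $b^+/b\to1$ uniformly. Starting from background $b^+$, add independent events to reach intensity $(1+\eta_0)b$. Then keep each event with probability $1/(1+\eta_0)$. This leaves background $b$ and a signal of mean $S/(1+\eta_0)$, to which the assumed test applies. ∎

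For comparison with [4], take $k=0$ and let $y$ be Gaussian about $m$ with width $\sigma$, truncated to $[0,1]$. Let $z_\gamma$ be the two-sided Gaussian quantile. For pure signal, an interval about the sample mean gives $V_0(\gamma+o(1))\le(2z_\gamma+o(1))\sigma/\sqrt S$. So with three signal events, case (a) gives

$$E|C^+|\le(2z_\gamma+o(1))\,\sigma/\sqrt3 .$$

This holds for a background of bounded density with 12 expected events, and also with $\sigma^{-\theta}$ expected events for any $\theta<2/3$. Proposition 2 shows that no method achieves length $O(\sigma)$ on a flat background with $\theta>2/3$.

In the same example, a likelihood built from signal weights alone peaks at the mean of all the $y$ values, up to edge effects. The error of that mean does not shrink with $\sigma$.

Case (b) includes $B=\sigma^{-1-c}$ and $S=\sigma^{-2c/3}$, where the background dominates even under the peak. The shift of level can also be expressed as a ratio of lengths. By convexity,

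$$V(\gamma+\delta)\le V(\gamma)+\frac{\delta\,V(\gamma')}{\gamma'-\gamma}\qquad(\gamma+\delta\le\gamma'<1).$$

Hence $E|C^+|/V(\gamma)\to1$ whenever $V(\gamma')/V(\gamma)$ is bounded for some fixed $\gamma'\in(\gamma,1)$ and $V(\gamma)$ exceeds some power of $\sigma$.

## 3 Conclusion

The signal fraction of 0.2 found in [4] is not a limit of the Matrix Element Method. The same event weights give a confidence set whose coverage holds for every background and every sample size. For narrow signals, its length approaches that of the best analysis with a known background. With $S$ signal events, full precision persists down to a signal fraction with the sharp exponent $\sigma^{1-1/S}$. For dense smooth backgrounds it persists down to the discovery threshold, up to any fixed factor greater than one in the signal rate.

The result has three limitations. Coverage is averaged over the mass, which Proposition 1 shows to be unavoidable. The signal model is assumed correct, and the integral (2.2) is treated as exact. Finally, the length bound is useful only when the peak is narrow relative to the mass range and the signal is rarely reconstructed far from it. The set may otherwise be long or disconnected. We performed no simulations and claim no numerical error for the particular samples of [4].
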